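\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The non-commutative Namioka--Phelps theorem]{A direct proof of the non-commutative Namioka--Phelps theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kavruk proved that the generalized Namioka--Phelps test systems detect nuclearity of unital C*-algebras. We obtain this theorem by applying the definition of the maximal cone to a tensor built from three projections. The proof needs no operator system duality, no criterion for the weak expectation property, and no theory of injective von Neumann algebras. It also shows that, when all the test systems are used, the first matrix level suffices. This answers a question of Kavruk.
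\end{abstract}

\maketitle

A C*-algebra is \emph{nuclear} when its algebraic tensor product with any other C*-algebra carries only one C*-norm. For function systems, Namioka and Phelps \cite{NP} showed that the corresponding property can be checked against a single object, the space of affine functions on a square. Kavruk \cite{Kavruk} found the analogue for C*-algebras. His test objects are the operator systems
$$
\cl W_{n,k}=\Big\{(w_{ij})_{i\le n,\,j\le k}\in\ell^\infty_{nk}:\ \sum_{j=1}^k w_{ij}\text{ does not depend on }i\Big\}.
$$
We give a new proof of his result \cite[Theorem 0.3]{Kavruk}, which is the equivalence of (1), (2) and (3) below. Condition (4) is our intermediate step. By an \emph{isometric column} over $\cl A$ we mean an element $V\in M_{m,1}(\cl A)$, for some $m$, with $V^*V=1$.

\begin{theorem}\label{main}
For a unital C*-algebra $\cl A$ the following are equivalent:
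\begin{enumerate}
\item $\cl A$ is nuclear;
\item $\cl A\otimes_{\min}\cl W_{n,k}=\cl A\otimes_{\max}\cl W_{n,k}$ completely order isomorphically for all $n,k$;
\item the same holds for some $n,k\ge2$ with $(n,k)\ne(2,2)$;
\item for all self-adjoint $a_1,\dots,a_t\in\cl A$ and $\gamma>0$ there are an isometric column $V$ over $\cl A$ and self-adjoint scalar matrices $c_1,\dots,c_t$ with $\|c_lV-Va_l\|<\gamma$ for every $l$.
\end{enumerate}
\end{theorem}

The substance of the theorem is (3)$\Rightarrow$(1). The proof in \cite{Kavruk} first derives an extension property for maps into the commutant of $\cl A$. It then uses the projectivity of the maximal tensor product, and an embedding of $\cl W_{n,k}^*$ in the C*-algebra of a free product, to reach a criterion for the weak expectation property \cite{FKPT} that rests on Kirchberg's work \cite{Kirchberg}. Hence the commutant is injective, and so is $\cl A^{**}$ \cite{EL}. Nuclearity follows from the theorem of Choi and Effros \cite{CE}, which was deduced from Connes' work on injective factors \cite{Connes76}. The extension to C*-systems in \cite[Theorem 3.1]{Kavruk18} takes the same route, and Harris \cite{Harris} uses Kavruk's theorem as an input for his three-dimensional nuclearity detector. We know of no other proof.

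We use none of these steps. Any finite subset of $\cl A$ can be encoded in three projections over $\cl A$, two of them orthogonal. Since $(n,k)\neq(2,2)$, these fit into one positive matrix over $\cl A\otimes_{\min}\cl W_{n,k}$. The factorization of this matrix that defines the maximal cone then displays the column in (4). From there, a few lines lead to nuclearity if one grants the last two theorems quoted above (Remark \ref{shortcut}). We dispense with those as well, by writing down the required maps into matrix algebras. The one substantial tool for this is Tomita's theorem, which already lies behind the passage to the commutant in \cite{EL}.

The same argument answers \cite[Question 2.2]{Kavruk}, which asks whether order isomorphisms for all $n$ and $k$ are enough.

\begin{theorem}\label{level}
A unital C*-algebra $\cl A$ is nuclear if and only if $\cl A\otimes_{\min}\cl W_{n,2}$ and $\cl A\otimes_{\max}\cl W_{n,2}$ have the same positive elements for every $n$.
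\end{theorem}

Several ingredients have precedents. The normalization in Lemma \ref{factor} occurs in the proof of \cite[Proposition 3.1]{Kavruk}, where it serves to draw a consequence from the theorem. Inequality \eqref{mult} is a quantitative form of Choi's multiplicative domain argument \cite{Choi}. Generation by three projections goes back to Davis \cite{Davis}, and related matrix encodings appear in \cite{Scherer,Harris}. Conditions like (4) are known to characterize nuclearity: see the approximate diagonals of \cite{Haagerup,KOS}, the survey \cite{Ozawa}, and especially Sato's one-way approximation property \cite[Theorem 5.1]{Sato}, which is also a close relative of Theorem \ref{level}. In Proposition \ref{nuclear} we use Rieffel and Van Daele's description of the modular conjugation \cite{RvD}. The idea of approximating by the modular forms of density matrices is in the spirit of Connes' note \cite{Connes79}. Our contribution is the direct route from (3) to (4), and the observation that the columns in (4) automatically intertwine modular conjugations.

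Section 1 states the background facts. Theorem \ref{main} is proved in Section 2 and Theorem \ref{level} in Section 3.

\section{Preliminaries}

Throughout, $\cl A$ is a unital C*-algebra, and scalar matrices are regarded as matrices over $\cl A$. Inner products are linear in the first variable. The subscript $sa$ denotes the self-adjoint part.

\subsection{Minimal tensor product}
An element of $M_s(\cl A\otimes\cl W_{n,k})$ is an $n\times k$ array $z=(z_{ij})$ of elements of $M_s(\cl A)$ whose rows have equal sums. Since $\cl A\otimes_{\min}\cl W_{n,k}$ is an operator subsystem of $\cl A\otimes\ell^\infty_{nk}$, the array is min-positive exactly when every $z_{ij}\ge0$.

\subsection{Maximal tensor product}
By definition \cite{KPTT}, $z$ is max-positive when for every $\epsilon>0$ one can write
\begin{equation}\label{max}
z+\epsilon1=X^*(E\otimes F)X
\end{equation}
with $E\in M_\mu(\cl A)^+$, $F\in M_\nu(\cl W_{n,k})^+$ and $X$ a scalar $\mu\nu\times s$ matrix.

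If $\cl A$ is nuclear, then $\cl A\otimes_{\min}\cl S=\cl A\otimes_{\max}\cl S$ for every operator system $\cl S$ \cite[Proposition 5.15]{KPTT}. Indeed, this holds for matrix algebras and passes to $\cl A$ by completely positive approximation. As in \cite{Kavruk}, this standard fact supplies the easy implication (1)$\Rightarrow$(2).

\subsection{The modular conjugation}\label{modular}
Let $\cl N$ be a von Neumann algebra with a cyclic and separating vector $\xi$, and let $S=J\Delta^{1/2}$ be the closure of $x\xi\mapsto x^*\xi$. Then $J$ is an antiunitary involution fixing $\xi$, and Tomita's theorem gives $J\cl NJ=\cl N'$. Let $P$ be the orthogonal projection onto $K=\overline{\cl N_{sa}\xi}$ for the real inner product $\re\ip{\cdot}{\cdot}$. We need two facts from \cite{RvD}:
\begin{equation}\label{rvd}
K^\perp=i\,\overline{\cl N'_{sa}\xi},\qquad P+iPi=JT.
\end{equation}
Here $T=2\Delta^{1/2}(1+\Delta)^{-1}$ is a positive contraction with dense range that commutes with $J$. In particular, $T$ is the positive square root of $(P+iPi)^2$. (Both facts can be read off from $\eta=(\zeta+S\zeta)+(\Delta\zeta-S\zeta)$, where $\zeta=(1+\Delta)^{-1}\eta$. The summands lie in the orthogonal real subspaces $\ker(1-S)=K$ and $\ker(1+S^*)=i\,\overline{\cl N'_{sa}\xi}$.)

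For example, let $M_r$ act on itself by left multiplication, with $\ip{X}{Z}=\Tr(Z^*X)$, and take as the vector a positive invertible matrix $d$. Then $SX=(dXd^{-1})^*$, and
\begin{equation}\label{matrix}
K=(M_r)_{sa}\,d,\qquad K^\perp=i\,d\,(M_r)_{sa},\qquad JX=X^*.
\end{equation}

\section{Main Results}

We first rewrite \eqref{max} in terms of an isometry.

\begin{lemma}\label{factor}
Let $z\in M_s(\cl A\otimes\cl W_{n,k})$ be max-positive with row sums $1$, and let $0<\epsilon<1$. Then there are an isometry $V\in M_{m,s}(\cl A)$ and scalar matrices $0\le q_{ij}\le 1$ in $M_m$ such that $\|V^*q_{ij}V-z_{ij}\|\le\epsilon$ for all $i,j$.
\end{lemma}

\begin{proof}
By \eqref{max} we can write $(1-\epsilon)z+(\epsilon/k)1=X^*(E\otimes F)X$. Here $F=(F_{ij})$ is an array of positive scalar matrices with a common row sum $F_0$. Since $0\le F_{ij}\le F_0$, we have $F_{ij}=F_0^{1/2}G_{ij}F_0^{1/2}$ with $0\le G_{ij}\le1$. Put
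$$
V=(E^{1/2}\otimes F_0^{1/2})X,\qquad q_{ij}=1\otimes G_{ij}.
$$
Then $V^*q_{ij}V=X^*(E\otimes F_{ij})X=(1-\epsilon)z_{ij}+\epsilon/k$, which is within $\epsilon$ of $z_{ij}$ because $0\le z_{ij}\le 1$. Also $V^*V=\sum_jX^*(E\otimes F_{ij})X=1$.
\end{proof}

We shall combine this with the following estimate. If $V$ is an isometry between Hilbert spaces, $p$ is a projection, $0\le q\le1$ and $\eta$ is a unit vector, then
\begin{equation}\label{mult}
\|(qV-Vp)\eta\|^2\le\re\ip{(V^*qV-p)\eta}{(1-2p)\eta}\le\|(V^*qV-p)\eta\|.
\end{equation}
For the first inequality, expand the square and use $q^2\le q$. The second holds because $1-2p$ is unitary.

\begin{lemma}\label{three}
Given $a_1,\dots,a_t\in\cl A_{sa}$, there are projections $p_1,p_2,p_3\in M_{2t}(\cl A)$ with $p_1p_2=0$ such that $C^*(p_1,p_2,p_3)$ contains every $e_{11}\otimes a_l$.
\end{lemma}

\begin{proof}
Choose $\lambda>0$ so small that the elements $h_l=\lambda a_l+l/(t+1)$ have pairwise disjoint spectra inside $(0,1)$. Let $h=\diag(h_1,\dots,h_t)$, let $g\in M_t$ be the projection with all entries $1/t$, and put
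$$
p_1=\begin{bmatrix}g&0\\0&0\end{bmatrix},\quad
p_2=\begin{bmatrix}1-g&0\\0&0\end{bmatrix},\quad
p_3=\begin{bmatrix}h&\sqrt{h-h^2}\\ \sqrt{h-h^2}&1-h\end{bmatrix}.
$$
The C*-algebra they generate contains $(p_1+p_2)p_3(p_1+p_2)=h\oplus0$ and its spectral projections $e_{ll}$, $l\le t$. It therefore contains $e_{1l}=t\,e_{11}p_1e_{ll}$ and $e_{1l}(h\oplus0)e_{l1}=e_{11}\otimes h_l$, and hence $e_{11}\otimes a_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(3)\Rightarrow(4)$]
Take $p=(p_1,p_2,p_3)$ from Lemma \ref{three}, and fix self-adjoint non-commutative polynomials $w_l$ with $\|w_l(p)-e_{11}\otimes a_l\|<\gamma/2$. We form an $n\times k$ array $z$. If $n\ge3$, its first three rows are $(p_i,1-p_i,0,\dots,0)$ for $i=1,2,3$, and any further rows are $(1,0,\dots,0)$. Otherwise $n=2$ and $k\ge3$, and its rows are
$$
(p_1,\ p_2,\ 1-p_1-p_2,\ 0,\dots,0),\qquad (p_3,\ 1-p_3,\ 0,\dots,0).
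$$
The entries are positive and the row sums are $1$. So $z$ is min-positive, and by (3) it is max-positive.

For $0<\epsilon<1$, Lemma \ref{factor} and \eqref{mult} give an isometry $W\in M_{m,2t}(\cl A)$ and a triple $q=(q_1,q_2,q_3)$ of positive scalar contractions with $\|q_iW-Wp_i\|\le\sqrt\epsilon$. Moving $W$ past one letter at a time, we get
$$
\|w_l(q)W-Ww_l(p)\|\le C\sqrt\epsilon,
$$
where $C$ depends only on the polynomials. For small $\epsilon$, the self-adjoint matrices $c_l=w_l(q)$ therefore satisfy $\|c_lW-W(e_{11}\otimes a_l)\|<\gamma$. Let $V$ be the first column of $W$.
\end{proof}

To prove nuclearity we need (4) only at one vector at a time. Let $\cl A$ act on $H$ with a cyclic unit vector $\xi$; we omit the representation from the notation. An isometric column is then an isometry $V:H\to H^m$, and we consider the real subspace
$$
L(V)=\{cV\xi:\ c\in(M_m)_{sa}\}\subset H^m.
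$$

\begin{proposition}\label{nuclear}
Suppose that for every cyclic representation $(H,\xi)$ of $\cl A$ there is a net of isometric columns $V_\alpha$ over $\cl A$ such that
\begin{equation}\label{hyp}
\dist(V_\alpha\eta,L(V_\alpha))\to0\qquad\text{for all }\eta\in\cl A_{sa}\xi.
\end{equation}
Then $\cl A$ is nuclear.
\end{proposition}

\begin{proof}
Fix $(H,\xi)$, and let $\cl N=\cl A'$ and $\cl M=\cl A''$. The convergence in \eqref{hyp} extends to the closure of $\cl A_{sa}\xi$, which contains $\cl M_{sa}\xi$. We shall show that the functional $a\otimes x\mapsto\ip{ax\xi}{\xi}$ on $\cl A\otimes\cl N$ is contractive for the minimal C*-norm.

\smallskip
\emph{Step 1: passing to matrices.} Let $v_1,\dots,v_m$ be the entries of $V=V_\alpha$. Multiplying $V$ by a scalar unitary does not affect \eqref{hyp}, so we may assume that the Gram matrix of the vectors $v_j\xi$ is diagonal. Say $v_j\xi=d_jf_j$ for $j\le r$, with $d_j>0$ and $f_1,\dots,f_r$ orthonormal, and $v_j\xi=0$ for $j>r$. Put $d_\alpha=\diag(d_1,\dots,d_r)$, and note that $\sum d_j^2=1$. Define a unital completely positive (ucp) map $\varphi_\alpha:\cl N\to M_r$ and a Hilbert space contraction $\Gamma:H^m\to M_r$ by
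$$
\varphi_\alpha(x)=[\ip{xf_j}{f_i}]_{i,j\le r},\qquad \Gamma\zeta=[\ip{\zeta_j}{f_i}]_{i,j\le r},
$$
and set $U_\alpha=\Gamma V$. Every $x\in\cl N$ commutes with the $v_j$, and $\Gamma(cV\xi)=[d_ic_{ji}]$. Hence
\begin{equation}\label{U}
U_\alpha x\xi=\varphi_\alpha(x)d_\alpha\quad(x\in\cl N),\qquad \Gamma L(V)\subset d_\alpha(M_r)_{sa}.
\end{equation}
The coordinates of $Vx\xi$ vanish beyond the $r$th, and those of any $\zeta\in L(V)$ lie in the span of the $f_i$. Thus $\ip{\Gamma Vx\xi}{\Gamma\zeta}=\ip{Vx\xi}{\zeta}$. By \eqref{hyp} it follows that
\begin{equation}\label{isom}
\ip{U_\alpha x\xi}{U_\alpha\eta}\to\ip{x\xi}{\eta}\qquad(x\in\cl N)
\end{equation}
for $\eta\in\cl A_{sa}\xi$, and then for all $\eta\in H$ by linearity and density.

\smallskip
\emph{Step 2: $U_\alpha$ asymptotically carries $J$ to the matrix adjoint.} Let $e\in\cl M$ be the projection onto $H_0=\overline{\cl N\xi}$. Since $\xi$ is separating for $\cl N$, we may identify $\cl N$ with its restriction to $H_0$. There it has commutant $e\cl Me$, and $\xi$ is cyclic and separating. Let $K,P,T,J$ be as in Subsection \ref{modular}, and let $K_\alpha,P_\alpha,T_\alpha,J_\alpha$ be the corresponding objects for $(M_r,d_\alpha)$.

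For uniformly bounded real-linear operators $Z_\alpha$ on these matrix spaces and $Z$ on $H_0$, write $Z_\alpha\sim Z$ if $\|Z_\alpha U_\alpha\eta-U_\alpha Z\eta\|\to0$ for all $\eta\in H_0$. This relation respects sums, products and multiplication by complex scalars.

By \eqref{U} and \eqref{matrix}, $U_\alpha K\subset K_\alpha$. By \eqref{rvd}, the complement $K^\perp$ of $K$ in $H_0$ lies in $i\,\overline{\cl M_{sa}\xi}$. So \eqref{hyp}, \eqref{U} and \eqref{matrix} give $\dist(U_\alpha\eta,K_\alpha^\perp)\to0$ for $\eta\in K^\perp$. Together these show that $P_\alpha\sim P$. From \eqref{rvd} we get $J_\alpha T_\alpha\sim JT$, and squaring gives $T_\alpha^2\sim T^2$. Uniform polynomial approximation of the square root on $[0,1]$ yields $T_\alpha\sim T$. Therefore, for $\eta\in H_0$,
$$
J_\alpha U_\alpha T\eta-U_\alpha JT\eta
=J_\alpha(U_\alpha T\eta-T_\alpha U_\alpha\eta)+(J_\alpha T_\alpha U_\alpha\eta-U_\alpha JT\eta)
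$$
tends to $0$ in norm. As $T$ has dense range,
\begin{equation}\label{J}
\|(U_\alpha\eta)^*-U_\alpha J\eta\|\to0\qquad(\eta\in H_0).
\end{equation}

\smallskip
\emph{Step 3: conclusion.} For $a\in\cl A$ put $\theta(a)=Jea^*eJ$, which lies in $\cl N$ by Tomita's theorem. Let $\psi_\alpha(a)$ be the transpose of $\varphi_\alpha(\theta(a))$. The map $\psi_\alpha:\cl A\to M_r$ is ucp, being composed of ucp maps and two $*$-anti-isomorphisms. Let $\Omega_\alpha$ be the unit vector $\sum_jd_j\,e_j\otimes e_j\in\mathbb C^r\otimes\mathbb C^r$. Since $J\theta(a)\xi=ea^*\xi$, formulas \eqref{isom}, \eqref{J} and \eqref{U} give, for $x\in\cl N$,
\begin{align*}
\ip{ax\xi}{\xi}&=\ip{x\xi}{J\theta(a)\xi}
=\lim_\alpha\ip{U_\alpha x\xi}{(U_\alpha\theta(a)\xi)^*}\\
&=\lim_\alpha\Tr\big(\varphi_\alpha(\theta(a))\,d_\alpha\,\varphi_\alpha(x)\,d_\alpha\big)
=\lim_\alpha\ip{(\psi_\alpha(a)\otimes\varphi_\alpha(x))\Omega_\alpha}{\Omega_\alpha}.
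\end{align*}
So our functional is a pointwise limit of states of $\cl A\otimes_{\min}\cl N$, and is min-contractive.

Now let $\cl B$ be any C*-algebra and $\omega$ a state on the maximal C*-tensor product of $\cl A$ and $\cl B$. Then $\omega(a\otimes b)=\ip{\pi(a)\rho(b)\xi}{\xi}$ for commuting representations $\pi,\rho$. The compression of $\rho$ to $H=\overline{\pi(\cl A)\xi}$ is a completely positive contraction into the commutant of $\pi(\cl A)|_H$. By what we have proved, $\omega(y^*y)\le\|y\|_{\min}^2$ for every $y$ in the algebraic tensor product. Taking the supremum over $\omega$ gives $\|y\|_{\max}\le\|y\|_{\min}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The implication (1)$\Rightarrow$(2) was recalled in Section 1, (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(4) was proved above. The columns in (4), indexed by the finite subsets of $\cl A_{sa}$ and by $\gamma$, satisfy \eqref{hyp} in every cyclic representation. So Proposition \ref{nuclear} gives (4)$\Rightarrow$(1).
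\end{proof}

\begin{remark}\label{shortcut}
If one grants the two classical theorems with which the proof in \cite{Kavruk} ends, then Subsection \ref{modular} and Proposition \ref{nuclear} can be replaced by the following lines. Let $\cl A\subset B(H)$ be the universal representation. For $V$ as in (4), the ucp map $\Phi(x)=V^*(1\otimes x)V$ on $B(H)$ fixes $\cl A'$. Since $c_l$ commutes with $1\otimes x$, we have $\|\Phi(x)a_l-a_l\Phi(x)\|\le2\gamma\|x\|$. A point-ultraweak cluster point of these maps is thus a ucp projection onto $\cl A'$, so $\cl A'$ is injective. Then $\cl A^{**}=\cl A''$ is injective by \cite[Proposition 3.7]{EL}, and $\cl A$ is nuclear by \cite{CE}.
\end{remark}

\section{Partition of Unity Property}

Matrices over $\cl A$ were needed above only to produce projections and to reduce their number to three. When $n$ is unrestricted we can use the projections of $\cl A''$ instead.

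\begin{proof}[Proof of Theorem \ref{level}]
Necessity is contained in Theorem \ref{main}. For sufficiency, fix a cyclic representation $(H,\xi)$, projections $p_1,\dots,p_n\in\cl A''$ and $0<\epsilon<1$. By Kaplansky's density theorem there are $0\le b_i\le1$ in $\cl A$ with $\|(b_i-p_i)\xi\|\le\epsilon$. The array with rows $(b_i,1-b_i)$ is min-positive in $\cl A\otimes\cl W_{n,2}$, hence max-positive. Lemma \ref{factor} with $s=1$, followed by \eqref{mult}, gives an isometric column $V$ and positive scalar contractions $q_i$ with
$$
\dist(Vp_i\xi,L(V))^2\le\|(V^*q_iV-p_i)\xi\|\le2\epsilon.
$$
Index these columns by the finite sets of projections and by $\epsilon$. The vectors $\eta$ with $\dist(V_\alpha\eta,L(V_\alpha))\to0$ form a closed real subspace of $H$. It contains $p\xi$ for every projection $p\in\cl A''$, so it contains $\cl A_{sa}\xi$ by the spectral theorem. Now apply Proposition \ref{nuclear}.
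\end{proof}

\begin{remark}
By \cite[Proposition 3.1]{Kavruk}, the condition in Theorem \ref{level} for a given $n$ is equivalent to what is called there the $n$-partition of unity property. Thus $\cl A$ is nuclear as soon as $\cl A$ itself has this property for every $n$. The corresponding criterion in \cite[Theorem 0.7]{Kavruk} imposes the property on all matrix algebras over $\cl A$.
\end{remark}

\end{document}
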